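\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Rational points in Cantor sets]{Rational points in Cantor sets: a short proof of finiteness and a uniform bound for translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an integer $q\ge 3$ and a finite set $A\subset\Q$, consider the self-similar set $K(q,A)$ of all sums $\sum_{i\ge1}a_iq^{-i}$ with digits $a_i\in A$. Kong, Li and Wang proved that three properties of $K(q,A)$ are equivalent: its Hausdorff dimension is less than one; its interior is empty; for every $p\ge2$ coprime to $q$, only finitely many of its points have a terminating expansion in base $p$. We give a self-contained proof of about one page. It rests on choosing a minimal denominator, and uses no separation property, no multiplicative orders and no exponential sums. As an application of the same lemma, we show that the number of such points in a translate of a nowhere dense $K(q,A)$ is bounded independently of the translation.
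\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rational points in Cantor sets}

Throughout, $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$ and $\N_{\ge k}=\{k,k+1,\ldots\}$. A \emph{power} of an integer always has its exponent in $\N$. We write $\langle x\rangle\in[0,1)$ for the fractional part of $x\in\R$, and $\den(x)\in\N$ for the denominator of $x\in\Q$ in lowest terms.

A base $q\in\N_{\ge3}$ and a non-empty finite digit set $A\subset\Q$ determine the compact self-similar set
\[
K(q,A)=\bigg\{\sum_{i=1}^\infty\frac{a_i}{q^i}:\ a_1,a_2,\ldots\in A\bigg\}.
\]
Its pieces $(K(q,A)+a)/q$, $a\in A$, are allowed to overlap. The numbers whose expansion in a second base $p\in\N_{\ge2}$ terminates form a dense subgroup of $\R$, namely
\[
D_p=\{x\in\Q:\ \den(x)\text{ divides a power of }p\}.
\]

Much of the interest in rational points of Cantor sets comes from a question of Mahler \cite{Mahler} on Diophantine approximation. For missing-digit sets, that is, for $A\subsetneq\{0,1,\ldots,q-1\}$, the set $D_p\cap K(q,A)$ is finite whenever $\gcd(p,q)=1$. This is due to Schleischitz \cite{Schleischitz}, after special cases by Wall \cite{Wall}, Nagy \cite{Nagy} and Bloshchitsyn \cite{Bloshchitsyn}. Shparlinski \cite{Shparlinski} obtained a quantitative version from estimates of Korobov \cite{Korobov}; see \cite{LWY,Kominers} for recent uses of that method. Li, Li and Wu \cite{LLW} extended the finiteness to all non-dense $\times q$-invariant subsets of the circle. For arbitrary rational digits, Kong, Li and Wang proved the following theorem, and our aim is to give a simpler proof of it.

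\begin{theorem}[{\cite[Theorem 1.1]{KLW}}]\label{thm:main}
For $q\in\N_{\ge3}$ and a non-empty finite set $A\subset\Q$, each of the following conditions implies the other two:
\begin{itemize}
\item[{\rm(i)}] $\dim_H K(q,A)<1$;
\item[{\rm(ii)}] $K(q,A)$ has empty interior;
\item[{\rm(iii)}] $D_p\cap K(q,A)$ is finite for every $p\in\N_{\ge2}$ with $\gcd(p,q)=1$.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{enumerate}[{\rm(i)}]
\item The proof in \cite{KLW} verifies the weak separation property and then applies two theorems about it. Zerner's theorem \cite{Zerner} gives (ii)$\Rightarrow$(i). The Ahlfors regularity theorem of Fraser et al.\ \cite{FHOR} bounds the period of a coding of a rational point. Comparing this bound with a lower bound for the multiplicative order of $q$, derived from \cite{Bloshchitsyn}, gives (i)$\Rightarrow$(iii).

\item The closest earlier work, and the simplest earlier route that we know, is \cite{LLW}. Once the digits are made integral, $K(q,A)$ is $\times q$-invariant modulo $1$, so (ii)$\Rightarrow$(iii) can be deduced from \cite[Theorem 1.2]{LLW}. The proof of that theorem begins with the structure of $(\Z/\ell^n\Z)^\times$, separately for $\ell=2$ and for odd primes $\ell$. It then combines the primes into an exact formula for the order of $q$ \cite[Lemma 2.3]{LLW}, and determines the whole orbit of a rational point by counting \cite[Theorem 2.4]{LLW}. The orbit turns out to contain many equally spaced points, so it cannot avoid an interval. We borrow this last idea.

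\item Our simplification is to produce the equally spaced points directly, without knowing the orbit or its length. We take a power $R$ of $q$ that minimizes $\den((R-1)x)$ above a threshold, and find that $x,Rx,R^2x,\ldots$ is an arithmetic progression modulo $1$ (Lemma \ref{lem:progression}). The arithmetic input is the evident congruence $1+R+\cdots+R^{p-1}\equiv p\pmod{p^2}$ for $R\equiv1\pmod{p^2}$, familiar from proofs of the lifting-the-exponent lemma. It is used once, and it does not matter whether $p$ is even or odd, prime or composite. The price is a much larger bound on the denominators than in \cite{LLW}, which is irrelevant for Theorem \ref{thm:main}.
\end{enumerate}
\end{remark}

\subsection{Rational points in translations of Cantor sets}

Let $\gcd(p,q)=1$. For missing-digit sets, Jiang, Kong, Li and Wang \cite[Theorem 1.2]{JKLW} showed that $(D_p+\alpha)\cap K(q,A)$ is finite for each $\alpha\in\R$. A bound independent of $\alpha$ was found in \cite[Theorem 1.4]{KLW} under the hypothesis $\#(A-A)<q$, which fails already for the middle-third Cantor set $K(3,\{0,2\})$. Our two lemmas allow this hypothesis to be replaced by one that is clearly necessary.

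\begin{theorem}\label{thm:uniform}
Let $q\in\N_{\ge3}$ and $p\in\N_{\ge2}$ be coprime, and let $A\subset\Q$ be a non-empty finite set such that $K(q,A)$ has empty interior. Then
\[
\sup_{\alpha\in\R}\#\big((D_p+\alpha)\cap K(q,A)\big)<+\infty.
\]
\end{theorem}

Section \ref{sec:finite} contains the complete proof of Theorem \ref{thm:main}. Theorem \ref{thm:uniform}, which is not needed there, is proved in Section \ref{sec:uniform}.

\section{Finiteness of $D_p\cap K(q,A)$ by a minimal denominator}\label{sec:finite}

In this section we deduce Theorem \ref{thm:main} from two lemmas. The first is the standard observation that a non-dense invariant set misses a digit in a larger base (cf.\ \cite[Section 4.3]{LLW}).

\begin{lemma}\label{lem:gap}
Let $q\in\N_{\ge3}$, and let $A\subset\Z$ be a finite set such that $K=K(q,A)$ has empty interior. Then there are a power $b$ of $q$ and a digit $d\in\{0,1,\ldots,b-1\}$ such that
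\begin{equation}\label{eq:gap}
\langle q^nx\rangle\notin I:=\Big[\frac db,\frac{d+1}b\Big)\qquad\forall x\in K,\ n\in\N_0.
\end{equation}
\end{lemma}

\begin{proof}
The set $K$ is compact and nowhere dense, and only finitely many of its integer translates meet $[0,1]$. Hence $K+\Z$ misses an interval $I$ of the stated form. If $x=\sum_{i\ge1}a_iq^{-i}$ with all $a_i\in A$, then $q^nx$ differs by an integer from $\sum_{i\ge1}a_{n+i}q^{-i}\in K$. So $\langle q^nx\rangle\in K+\Z$.
\end{proof}

The second lemma takes the place of all computations with multiplicative orders.

\begin{lemma}\label{lem:progression}
Let $p,Q\in\N_{\ge2}$ and $b\in\N$ satisfy $Q\equiv1\pmod{p^{b+1}}$, and let $x\in D_p$ satisfy $\den((Q-1)x)>b$. Then there is a power $R$ of $Q$ such that the denominator of $y=(R-1)x$ exceeds $b$ and divides $Q-1$. Consequently,
\begin{equation}\label{eq:progression}
R^jx\equiv x+jy\pmod 1\qquad\forall j\in\N_0.
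\end{equation}
\end{lemma}

\begin{proof}
Among the powers $R$ of $Q$ for which $y=(R-1)x$ has denominator $u>b$, choose one with $u$ minimal. Since $R\equiv1\pmod{p^2}$, we have $1+R+\cdots+R^{p-1}=pw$ with $w\equiv1\pmod p$. As $u>1$ divides a power of $p$, we have $\gcd(u,w)=1$ and $\gcd(u,p)>1$. Therefore
\[
v:=\den\big((R^p-1)x\big)=\den(pwy)=\frac{u}{\gcd(u,p)}<u.
\]
Minimality forces $v\le b$. No prime can then occur in $v$ with exponent above $b$, so $v\mid p^b$, and
\[
u\mid pv\mid p^{b+1}\mid Q-1.
\]
In particular $Ry\equiv y\pmod1$. Since $Rx=x+y$, induction on $j$ gives \eqref{eq:progression}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An interval has dimension one and contains infinitely many points of $D_{q+1}$. So each of (i) and (iii) implies (ii).

Now assume (ii). Take $N\in\N$ with $NA\subset\Z$. Multiplication by $N$ is a similarity that maps $K(q,A)$ onto $K(q,NA)$ and $D_p$ into itself, so we may assume $A\subset\Z$. Write $K=K(q,A)$, and let $b$, $d$ and $I$ be given by Lemma \ref{lem:gap}.

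For $x\in K$, the $n$-th digit $\lfloor b\langle b^{n-1}x\rangle\rfloor$ of $\langle x\rangle$ in base $b$ is never $d$, by \eqref{eq:gap}. Thus, for every $n$, the set $\{\langle x\rangle:x\in K\}$ is covered by $(b-1)^n$ intervals of length $b^{-n}$. Finitely many translates of this set cover $K$. Hence $\dim_HK\le\log(b-1)/\log b<1$, which is (i).

Next let $p\in\N_{\ge2}$ be coprime to $q$, and fix a power $Q$ of $q$ with $Q\equiv1\pmod{p^{b+1}}$. Suppose that $x\in D_p\cap K$ has $\den((Q-1)x)>b$. By Lemma \ref{lem:progression}, the points $R^jx$ run modulo $1$ through all of $x+\Z/u$ for some power $R$ of $q$ and some $u>b$. Since $I$ has length $1/b>1/u$, some $\langle R^jx\rangle$ lies in $I$, contrary to \eqref{eq:gap}. So every point of the bounded set $D_p\cap K$ has denominator at most $b(Q-1)$, and (iii) follows.
\end{proof}

\section{A uniform bound for $(D_p+\alpha)\cap K(q,A)$}\label{sec:uniform}

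In this section we apply Lemmas \ref{lem:gap} and \ref{lem:progression} to prove Theorem \ref{thm:uniform}. Write $e(t)=e^{2\pi\mathrm{i}t}$. Vanishing results of the following kind go back to Korobov \cite{Korobov}. The one we need comes from the case $b=1$ of Lemma \ref{lem:progression}.

\begin{lemma}\label{lem:vanishing}
Let $p,Q\in\N_{\ge2}$ with $Q\equiv1\pmod{p^2}$. If $z\in D_p$ and $T\in\N$ satisfy $(Q^T-1)z\in\Z$ and $(Q-1)z\notin\Z$, then $\sum_{n=1}^{T}e(Q^nz)=0$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:progression} provides a power $R$ of $Q$ and $y\notin\Z$ with $Rz=z+y$ and $Qy\equiv y\pmod1$. The sequence $e(Q^nz)$ has period $T$, and replacing $z$ by $Rz$ shifts it. Hence
\[
\sum_{n=1}^Te(Q^nz)=\sum_{n=1}^Te(Q^nRz)=e(y)\sum_{n=1}^Te(Q^nz).
\]
As $e(y)\ne1$, the sum is zero.
\end{proof}

We finish with a second moment argument, of the type used by Alon and Peres \cite{AP} to find dense dilations of finite subsets of the circle.

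\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Multiplication by $N\in\N$ maps $D_p+\alpha$ into $D_p+N\alpha$, so we may again assume $A\subset\Z$. Write $K=K(q,A)$, and let $I$ be given by Lemma \ref{lem:gap}. Fix a smooth $1$-periodic function $f(t)=\sum_{h\in\Z}c_he(ht)$ with $c_0=1$ that vanishes outside $I+\Z$. Fix also a power $Q$ of $q$ with $Q\equiv1\pmod{p^2}$, and put $C=(Q-1)\diam K+1$.

Let $\alpha\in\R$, and let $F\subset(D_p+\alpha)\cap K$ be a finite set with $m\ge1$ elements. Since $F-F\subset D_p$ and $\gcd(p,Q)=1$, there is $T\in\N$ with $(Q^T-1)(F-F)\subset\Z$. For $h\in\Z\setminus\{0\}$ and $n\in\N$ set
\[
S_h(n)=\sum_{x\in F}e(hQ^nx).
\]
Expanding the square and applying Lemma \ref{lem:vanishing} to $z=h(x-x')$, we obtain
\begin{equation}\label{eq:moment}
\frac1T\sum_{n=1}^T|S_h(n)|^2\le\#\big\{(x,x')\in F^2:\ h(Q-1)(x-x')\in\Z\big\}\le C|h|m.
\end{equation}
The last inequality holds because, for each $x$, the admissible points $x'$ lie in $K$ and are at least $1/(|h|(Q-1))$ apart.

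On the other hand, \eqref{eq:gap} shows that for every $n\in\N$,
\[
0=\sum_{x\in F}f(Q^nx)=m+\sum_{h\ne0}c_hS_h(n),
\]
and so $m\le\sum_{h\ne0}|c_h|\,|S_h(n)|$. Averaging over $1\le n\le T$, and using the Cauchy--Schwarz inequality and \eqref{eq:moment}, we get $m\le\sum_{h\ne0}|c_h|\sqrt{C|h|m}$. That is,
\[
m\le C\bigg(\sum_{h\ne0}|h|^{1/2}|c_h|\bigg)^2.
\]
The right-hand side is finite because $f$ is smooth, and it depends neither on $F$ nor on $\alpha$.
\end{proof}

\end{document}
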